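# Near-Optimal Estimation of Plackett–Luce Mixtures Based on Spectral Scores

Claude

*Autonomous unpublished manuscript*

## Abstract

Rankings from a heterogeneous population are often modelled by a mixture of $k$ Plackett–Luce distributions on $m$ items. We estimate such a mixture from $n$ rankings when $k$ is fixed, with no condition on the mixing weights or on the separation of the components. Each ranking receives a short vector of spectral scores, and pairwise comparisons are then regressed on these scores one at a time. If the utilities within each component have bounded range, this gives in polynomial time a $k$-component mixture with $\ell_1$ risk $\sqrt{m/n}$ up to logarithmic factors, which matches the minimax lower bound. For completely arbitrary utilities, a variant of the method needs only polynomial time and polynomially many rankings. We also prove that the mixture is identifiable whenever $m\ge 2k$, as conjectured by Zhao, Piech and Xia (2016).

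## 1 Introduction

Voters, consumers and annotators rarely share one scale of preference. A standard description of their rankings is a mixture of Plackett–Luce distributions (Luce, 1959; Plackett, 1975; Gormley and Murphy, 2008). A utility vector $\theta\in\mathbb R^m$ gives the ranking $(i_1,\dots,i_m)$ the probability
$$F(\theta)(i_1,\dots,i_m)=\prod_{s=1}^m\frac{e^{\theta_{i_s}}}{e^{\theta_{i_s}}+\dots+e^{\theta_{i_m}}},$$
and we observe independent rankings from
$$P=\sum_{j=1}^k w_jF(\theta_j).\tag{1.1}$$
The weights and utilities are unknown, and each $\theta_j$ matters only up to an additive constant.

The case $k=1$ is well understood; see, for example, Hajek, Oh and Xu (2014). For mixtures, even identifiability has been unresolved. Zhao, Piech and Xia (2016) showed that it fails for $m\le 2k-1$ and holds for $k=2$, $m\ge4$, and they conjectured that $m\ge2k$ always suffices. They and Zhang et al. (2022) also obtained results for generic parameters. Algorithms with finite-sample guarantees require rank and incoherence conditions (Oh and Shah, 2014) or separated components (Nguyen and Zhang, 2023). Chierichetti, Kumar and Tomkins (2018) treat two equally weighted components, given an oracle for choice probabilities.

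By contrast, polynomial-time learning for every fixed $k$ is known for product distributions (Feldman, O'Donnell and Servedio, 2008), Gaussians (Moitra and Valiant, 2010) and Mallows models (Liu and Moitra, 2018). To our knowledge, no such result has been available for (1.1). It does not follow directly from the product case. Comparisons of disjoint pairs are independent within a component, but they determine only half of its parameters. Fits on different systems of pairs cannot simply be joined, because the individual components need not be estimable.

This paper establishes polynomial-time learnability and the identifiability conjecture for every fixed $k$. Under a bounded range of utilities, it also attains the minimax rate up to logarithms.

Our starting point is the estimator of Ma, Cai and Li (2021) for permuted monotone matrices. They score the columns of a noisy matrix by its leading singular vector and regress every row on those scores, so that the estimate of each row draws on all the others. In our matrix the rows are comparisons and the columns are respondents. We keep their two steps, with several singular vectors and with polynomials of the scores in place of monotonicity. For Gaussian location mixtures, He and Cheng (2026) recently used a related correction of principal components to improve the efficient rate $(d/n)^{1/4}$ of Doss et al. (2023) to $\sqrt{d/n}$. Their construction uses Hermite tensors. Finding a substitute for those in ranking data is the main technical task here.

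We write $[m]=\{1,\dots,m\}$ and $g(x)=1/(1+e^{-x})$. The symbol $\|\cdot\|$ is the Euclidean or operator norm, and $v_I$ is the restriction of $v$ to $I$. Scalar functions and quotients act entrywise on vectors. For an ordered pair $e=(i,i')$, $X_e$ indicates that $i$ precedes $i'$. Its mean in component $j$ is $p_j(e)=g(\theta_{ji}-\theta_{ji'})$, and $E_j$ denotes expectation in that component. The class $\mathcal P(k,b)$ consists of the mixtures (1.1) with $\max_{j,i,i'}|\theta_{ji}-\theta_{ji'}|\le b$. Constants $C,c>0$ depend only on $(k,b)$, and $x\lesssim y$ means $x\le C(\log n)^Cy$. We put $\delta=\sqrt{m/n}$. Running times count operations on real numbers, with elementary functions and singular value decompositions available at polynomial cost.

## 2 Estimation via Spectral Scores

### 2.1 Independent Views of a Ranking

The method needs several independent pieces of one ranking, each of which reflects all differences between the components. We build them from three classical facts. The third is the independence of records (Nevzorov, 2001).

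**Proposition 2.1.** *Let a ranking have law $F(\theta)$, and put $u_i=e^{\theta_i}$.*

*(i) Its restriction to a set $I$ has law $F(\theta_I)$, and restrictions to disjoint sets are independent.*

*(ii) Given that item $i$ is first, the ranking of the other items has law $F(\theta_{[m]\setminus\{i\}})$.*

*(iii) For distinct items $i_0,\dots,i_k$, the events "$i_a$ precedes all of $i_0,\dots,i_{a-1}$", $a\in[k]$, are independent, with probabilities $u_{i_a}/(u_{i_0}+\dots+u_{i_a})$.*

Fix a prime $q\in(m,2m]$. Let $\mathcal L_t$ be the family of labellings $i\mapsto1+\{(\alpha i+\beta\bmod q)\bmod t\}$, with $0\le\alpha,\beta<q$. For $t\le m$, a uniformly chosen member has pairwise independent labels, and each label has probability at least $1/(2t)$.

A *design* is a partition of the items into three kinds:

- a set $H$ of at most $16k^2(k+1)^2$ *anchors*;
- $k$ *partners* $i_1(h),\dots,i_k(h)$ for each anchor $h$;
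- *blocks* $B_1,\dots,B_k$, each of size at least $m/(16k)$, into which a member of $\mathcal L_k$ divides the remaining items.

There are at most $m^C$ designs.

For all large $N$, a 4-regular graph on $N$ vertices with nontrivial eigenvalues at most $3.5$ can be constructed in polynomial time (Alon, 2021). Place such a graph on $B_a$ and orient its edges. Let $E_a$ be the edge set and $A_a$ the incidence matrix, so that $(A_a\theta)_{(i,i')}=\theta_i-\theta_{i'}$. If $\bar v_a$ is the mean of $v$ on $B_a$, then
$$\tfrac12\|v_{B_a}-\bar v_a\|^2\le\|A_av\|^2\le8\|v\|^2.\tag{2.1}$$
Divide $E_a$ greedily into at most seven matchings.

The *view* $X^{(a)}$ consists of the comparisons $X_e$, $e\in E_a$, and of one record indicator for each anchor $h$. This indicator equals one if $i_a(h)$ precedes all of $h,i_1(h),\dots,i_{a-1}(h)$. By Proposition 2.1, the $k$ views are independent within each component. The records allow all $k$ views to see the same anchor, which matters when the components differ on only a few items.

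### 2.2 The Compound Problem and the Proposed Estimator

The vector $(p_1(e),\dots,p_k(e))$ cannot be recovered from the row $X_e$ alone. Scores computed from the other rows supply the missing information.

For convenience we use three independent samples of size $n$. We suppose that $n\ge m\ge m_0$ for a large constant $m_0$; the other cases are elementary and are covered in the proof. Steps 1–3 are run for every design and for every choice that they offer.

**Step 1: spectral scores.** In each matching $M$, choose at most $64k^2$ edges to set aside, and choose a member of $\mathcal L_2$ that divides the other edges into $I_1$ and $I_2$. For $l=1,2$, average $X_{I_l}X_{M\setminus I_l}^\top$ over the first sample, and keep its $k$ leading left singular vectors, or all of them if there are fewer.

Let $U_a$ have as columns the vectors kept for the matchings of $E_a$, padded with zeros, together with the coordinate vectors of the edges set aside and of the records in view $a$. These columns are orthonormal. The *score* of a ranking is
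$$S=(S^{(1)},\dots,S^{(k)}),\qquad S^{(a)}=U_a^\top X^{(a)}.$$
Its dimension is at most $C$.

**Step 2: finitely many parameters.** From grids of mesh $n^{-2}$, choose

- positive weights $\tilde w_j$ that sum to one;
- vectors $\tilde s_j$ with entries in $[-2\sqrt m,2\sqrt m]$, as guesses of $E_jS$;
- guesses in $[-b,b]$ of the utilities of the anchors and partners, and of the mean utility of each block, in each component.

Link $j$ and $l$ if $\|\tilde s_j-\tilde s_l\|\le4\log n$, and call the connected components *classes*. For a class $\Gamma$, let $\tilde s_\Gamma$ be the vector $\tilde s_j$ of its first member. Let $\chi_\Gamma(S)$ indicate that $\|S-\tilde s_j\|\le2\log n$ for some $j\in\Gamma$.

**Step 3: regression of each row.** Let $\Phi_a$ be the set of monomials in the score that contain no coordinate from view $a$ and at most one coordinate from each other view. The constant $1$ is included. For $\varphi\in\Phi_a$, let $\hat Q_{\Gamma\varphi}\in\mathbb R^{E_a}$ be the average of
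$$\chi_\Gamma(S)\,\varphi(S-\tilde s_\Gamma)\,X_{E_a}$$
over the second sample. For $j\in\Gamma$, put $\gamma_{\varphi j}=\tilde w_j\varphi(\tilde s_j-\tilde s_\Gamma)$. Let $\tilde p_j(e)$ be the entry $e$ of $U_a\tilde s_j^{(a)}$.

For each $e\in E_a$, let $(\hat p_1(e),\dots,\hat p_k(e))$ minimize
$$\sum_{\Gamma}\sum_{\varphi\in\Phi_a}\Big\{\hat Q_{\Gamma\varphi}(e)-\sum_{j\in\Gamma}\gamma_{\varphi j}x_j\Big\}^2+\delta\sum_{j=1}^k\tilde w_j\{x_j-\tilde p_j(e)\}^2\tag{2.2}$$
over $x\in[g(-b),g(b)]^k$. This is a ridge regression in $k$ variables.

On anchors and partners, let $\hat\theta_j$ take the guessed values. On $B_a$, let it be the guessed mean plus $A_a^+g^{-1}(\hat p_{j,a})$, where $\hat p_{j,a}=(\hat p_j(e))_{e\in E_a}$ and $A_a^+$ is the pseudoinverse. Record the candidate $\sum_j\tilde w_jF(\hat\theta_j)$.

**Step 4: selection.** Use the third sample to choose $\hat P$ from the candidates by the minimum distance rule of Lemma S.4.

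Some of these ingredients are borrowed. Chaudhuri and Rao (2008) used cross-moments of two halves of the coordinates. Feldman, O'Donnell and Servedio (2008) and Chen and Moitra (2019) enumerate a few coordinates and solve for the rest. Acharya et al. (2014) combine clustering, a spectral subspace and a final selection step.

## 3 Theoretical Properties

### 3.1 Risk Upper Bound

**Theorem 3.1 (Uniform Upper Bound).** *Fix $k\ge1$ and $0<b<\infty$. For all $m,n\ge2$, the estimator $\hat P$ is a mixture of $k$ Plackett–Luce distributions, is computed in time $(mn)^C$, and satisfies*
$$\sup_{P\in\mathcal P(k,b)}E\|\hat P-P\|_1\le C(\log n)^C\sqrt{m/n}.$$

Thus $m/\varepsilon^2$ rankings suffice for error $\varepsilon$, up to logarithms. The same bound holds simultaneously for the choice probabilities on all subsets of items, since these are marginals of $P$.

The two steps play different roles. The spectral step locates the components with weighted *squared* error $\delta$. On its own, this gives only the rate $(m/n)^{1/4}$, but it makes the quadratic term in the Taylor expansion of $F$ as small as $\delta$. The regression then forces certain weighted sums of the errors to be as small as $\delta$. An interpolation formula, Lemma S.2, shows that these sums control the linear term, with constants free of $m$ and of the distances between components.

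### 3.2 Minimax Lower Bound

**Theorem 3.2 (Minimax Lower Bound).** *For all $k\ge1$, $b>0$, $m\ge2$ and $n\ge1$,*
$$\inf_{\hat P}\sup_{P\in\mathcal P(k,b)}E\|\hat P-P\|_1\ge c\min\{1,\sqrt{m/n}\}.$$

This bound is standard and already holds for one component. Together with Theorem 3.1, it shows that for fixed $(k,b)$ the restriction to polynomial time costs at most a logarithmic factor.

## 4 The Unrestricted Model

### 4.1 Estimation in Polynomial Time

For unbounded utilities we replace the spectral scores by single comparisons, taken where two components disagree most. Every remaining comparison is again regressed on a polynomial of the scores.

**Theorem 4.1 (Arbitrary Mixtures).** *There is an absolute constant $C_0$ with the following property. For all $k\ge1$, $m\ge2$ and $0<\varepsilon<1$, an algorithm using $(km/\varepsilon)^{C_0k}$ rankings and time $(km/\varepsilon)^{C_0k^3}$ returns a mixture $\hat P$ of $k$ Plackett–Luce distributions such that $E\|\hat P-P\|_1\le\varepsilon$ for every $P$ of the form (1.1).*

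### 4.2 Identifiability

**Theorem 4.2 (Identifiability).** *Any $N\le m$ distinct Plackett–Luce distributions on $m$ items are linearly independent. Hence, if $m\ge2k$, the mixture (1.1) determines its mixing distribution $\sum_jw_j\delta_{F(\theta_j)}$.*

By the counterexamples of Zhao, Piech and Xia (2016), the condition $m\ge2k$ cannot be weakened for any $k\ge2$. The proof of Theorem 4.2 is algebraic and does not use the spectral step.

## 5 Discussion

The near-optimal rate is proved only for a bounded range of utilities. Without that restriction, the exponent of our sample size grows with $k$, and we do not know whether this is necessary. We also do not know whether the logarithms in Theorem 3.1 can be removed.

Both estimators enumerate many candidates, and the degree of their running time grows with $k$. They show what polynomial time can achieve and are not meant as practical procedures. Finally, we have assumed complete rankings. Short partial rankings would require a different construction of the views.

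# Supplementary Material

## S1 Bounded Utilities

### S1.1 Risk Upper Bound: Proof of Theorem 3.1

Centre each $\theta_j$ so that its entries sum to zero. Let $\mathcal T_0=\operatorname{span}(\theta_1,\dots,\theta_k)$, and let $K$ be the convex set of vectors in $\mathcal T_0$ with range at most $b$. Let $y^{(a)}(\theta)$ be the mean of view $a$ under $F(\theta)$. For a smooth map $G$ from $K$ to a normed space, let $|G|_s$ be the supremum over $K$ of the norms of its derivatives of orders $0,\dots,s$ along $\mathcal T_0$.

We use four lemmas, which are proved in Section S3. Lemmas S.2 and S.3 assume $n\ge m\ge m_0$.

**Lemma S.1 (Smoothness).** *For all $\theta\in\mathbb R^m$, $s\ge1$ and unit vectors $v_1,\dots,v_s$, we have $\|D^sF(\theta)[v_1,\dots,v_s]\|_1\le3s^s$.*

The next lemma is a form of Newton interpolation in the spirit of Kergin (1980), except that every factor comes from a different view.

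**Lemma S.2 (Interpolation).** *There is a design, depending only on $\mathcal T_0$, with the following property. Take $z_1,\dots,z_N\in K$ with $N\le k$, views $a_1,\dots,a_{N-1}$, and a smooth map $G$ on $K$. Then there are $s$-linear maps $T_s$ with $\|T_s\|\le C|G|_{k-1}$ such that, for every $z\in\{z_1,\dots,z_N\}$,*
$$G(z)=\sum_{s=0}^{N-1}T_s\big[y^{(a_1)}(z)-y^{(a_1)}(z_1),\ \dots,\ y^{(a_s)}(z)-y^{(a_s)}(z_s)\big].$$

**Lemma S.3 (Spectral Step).** *Fix a design, and put $h_j^2=\sum_a\|(I-U_aU_a^\top)y^{(a)}(\theta_j)\|^2$. With probability at least $1-C/n$, one of the choices in Step 1 gives $\sum_jw_jh_j^2\lesssim\delta$.*

**Lemma S.4 (Selection; Devroye and Lugosi, 2001).** *Given $N$ mixtures $P_1,\dots,P_N$ of the form (1.1) and $n$ fresh rankings from $P$, one can select $\hat P$ among them, in time polynomial in $N,n,m,k$, so that*
$$E\|\hat P-P\|_1\le3\min_l\|P_l-P\|_1+C_1\sqrt{\log(2N)/n},$$
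*where $C_1$ is absolute.*

If $n<m$, the theorem holds for any output. If $m<m_0$, apply Lemma S.4 to a grid of mesh $1/n$ on all the parameters and use Lemma S.1.

Now let $n\ge m\ge m_0$. There are at most $(mn)^C$ candidates, each computed in polynomial time. By Lemma S.4, it suffices to show that with probability at least $1-C/n$ one candidate is within $\ell_1$ distance $\lesssim\delta$ of $P$.

Take the design of Lemma S.2 and the choice of Lemma S.3, and condition on the first sample. Write $s_j=E_jS$ and $p_{j,a}=(p_j(e))_{e\in E_a}$. In Step 2, take guesses within $Cn^{-2}$ of the true values. Vectors of edge probabilities have squared norm at most $2m\le2n$. Rounding therefore contributes $\lesssim1/n\le\delta^2$ to each bound below.

**The regression errors.** Every column of $U_a$ is supported on one matching or one record. Hoeffding's inequality thus shows that, in component $j$, $\|S-s_j\|\le\log n$ except with probability $Ce^{-c\log^2n}$. On this event $\chi_\Gamma(S)=1\{j\in\Gamma\}$ for every class $\Gamma$. The exceptional event has a negligible effect on expectations, because $|\varphi(S-\tilde s_\Gamma)|\le Cm^k$ always. By independence of the views,
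$$\Big\|E\hat Q_{\Gamma\varphi}-\sum_{j\in\Gamma}w_j\varphi(s_j-\tilde s_\Gamma)p_{j,a}\Big\|\le n^{-2}.$$

We have $\|S-\tilde s_\Gamma\|\le(4k+2)\log n$ whenever $\chi_\Gamma(S)=1$. Apply Hoeffding's inequality to each edge and take a union bound. With probability at least $1-C/n$,
$$\|\hat Q_{\Gamma\varphi}-E\hat Q_{\Gamma\varphi}\|\lesssim\delta\quad\text{for all }a,\ \Gamma\text{ and }\varphi\in\Phi_a.$$

Sum the criterion (2.2) over $e\in E_a$. The true probabilities are feasible. At the truth, the first part of the sum is $\lesssim\delta^2$ by the last two displays, and the penalty is $\lesssim\delta\sum_jw_jh_j^2+\delta^2\lesssim\delta^2$. The minimum is therefore $\lesssim\delta^2$. By the triangle inequality, the errors $d_{j,a}=\hat p_{j,a}-p_{j,a}$ satisfy
$$\sum_jw_j\|d_{j,a}\|^2\lesssim\delta,\tag{S.1}$$
$$\Big\|\sum_{j\in\Gamma}w_j\varphi(s_j-\tilde s_\Gamma)d_{j,a}\Big\|\lesssim\delta\qquad(\varphi\in\Phi_a).\tag{S.2}$$

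**Reduction to the linear term.** On $B_a$, the vector $\theta_j$ equals its block mean plus $A_a^+g^{-1}(p_{j,a})$, and $\|A_a^+\|\le2$ by (2.1). The first two derivatives of $g^{-1}$ are bounded on $[g(-b),g(b)]$. We regard $A_a^+$ as mapping into vectors that vanish outside $B_a$. Up to rounding, we then have $\|\hat\theta_j-\theta_j\|\le C\sum_a\|d_{j,a}\|$ and
$$\Big\|\hat\theta_j-\theta_j-\sum_aA_a^+\frac{d_{j,a}}{g'(A_a\theta_j)}\Big\|\le C\sum_a\|d_{j,a}\|^2.$$
Define
$$G_a(\theta)[f]=DF(\theta)\Big[A_a^+\frac{f}{g'(A_a\theta)}\Big].$$
Taylor's formula, Lemma S.1 and (S.1) give
$$\Big\|\sum_j\tilde w_jF(\hat\theta_j)-P\Big\|_1\lesssim\delta+\sum_{a,\Gamma}\Big\|\sum_{j\in\Gamma}w_jG_a(\theta_j)[d_{j,a}]\Big\|_1.\tag{S.3}$$
For a unit vector $f$, the $\ell_1$-valued map $G_a(\cdot)[f]$ satisfies $|G_a(\cdot)[f]|_{k-1}\le C$. This follows from Lemma S.1, from the smoothness of $1/g'$ on $[-b,b]$, and from the fact that the Euclidean norm of an entrywise product is at most the product of the norms.

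**The linear term.** Fix $a$ and $\Gamma$. If $w_j<\delta$, then (S.1) gives
$$w_j\|d_{j,a}\|\le\sqrt{\delta}\,(w_j\|d_{j,a}\|^2)^{1/2}\lesssim\delta.$$
Also $\|s_j-\tilde s_\Gamma\|\lesssim1$ for $j\in\Gamma$. Hence in (S.2) and (S.3) we may replace $\Gamma$ by $\Gamma'=\{j\in\Gamma:w_j\ge\delta\}$. For $j\in\Gamma'$, Lemma S.3 gives $h_j\lesssim1$.

Expand the $d_{j,a}$ in an orthonormal basis of their span, which has at most $k$ elements. Fix a basis vector $f$ and put $c_j=w_j\langle f,d_{j,a}\rangle$. By (S.2), and by Cauchy–Schwarz with (S.1) and Lemma S.3,
$$\Big|\sum_{j\in\Gamma'}c_j\varphi(s_j-\tilde s_\Gamma)\Big|\lesssim\delta\quad(\varphi\in\Phi_a),\qquad\sum_{j\in\Gamma'}|c_j|h_j\lesssim\delta.\tag{S.4}$$

Apply Lemma S.2 to $G_a(\cdot)[f]$ at the points $\theta_j$, $j\in\Gamma'$, using distinct views other than $a$. This is possible because $|\Gamma'|-1\le k-1$. For $j,l\in\Gamma'$, each argument of $T_s$ has the form
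$$y^{(a')}(\theta_j)-y^{(a')}(\theta_l)=U_{a'}(s_j-\tilde s_\Gamma)^{(a')}+\big\{U_{a'}\tilde s_\Gamma^{(a')}-y^{(a')}(\theta_l)\big\}+(I-U_{a'}U_{a'}^\top)y^{(a')}(\theta_j).$$
All three terms have norm $\lesssim1$. The second does not depend on $j$, and the third has norm at most $h_j$. Expanding by multilinearity gives
$$G_a(\theta_j)[f]=\sum_{\varphi\in\Phi_a}\varphi(s_j-\tilde s_\Gamma)\,\mu_\varphi+\rho_j,$$
where the vectors $\mu_\varphi$ do not depend on $j$, $\|\mu_\varphi\|_1\lesssim1$ and $\|\rho_j\|_1\lesssim h_j$.

Multiply by $c_j$, sum over $\Gamma'$ and use (S.4). This yields $\|\sum_{j\in\Gamma'}c_jG_a(\theta_j)[f]\|_1\lesssim\delta$. Summing over $f$, $a$ and $\Gamma$ shows that the right side of (S.3) is $\lesssim\delta$. ∎

### S1.2 Minimax Lower Bound: Proof of Theorem 3.2

Let $d=\lfloor m/2\rfloor$ and $\alpha=c_1/\sqrt{\max(n,m)}$, where $c_1\le\min(b,1)/2$ is small. For $\omega\in\{\pm1\}^d$, put $\theta^\omega_{2i-1}=-\theta^\omega_{2i}=\alpha\omega_i$, and give any leftover item utility zero.

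A ranking is a function of independent exponential variables with rates $e^{\theta_i}$. The Kullback–Leibler divergence between two samples of size $n$ is therefore at most $n\|\theta^\omega-\theta^{\omega'}\|^2\le4c_1^2m$.

Suppose that $\omega$ and $\omega'$ differ in $D$ places. Among the corresponding pairs, count the comparisons that agree with $\omega$. The count is $\mathrm{Bin}(D,g(2\alpha))$ under one law and $\mathrm{Bin}(D,g(-2\alpha))$ under the other. Since $\alpha\sqrt D\le1$, these binomial laws are at $\ell_1$ distance at least $c\alpha\sqrt D$.

For $d\ge8$, the Varshamov–Gilbert bound gives at least $2^{d/8}$ further sign vectors besides a base point, all at mutual distance $D\ge d/8$. The result then follows from Theorem 2.5 of Tsybakov (2009). For $d<8$, use two points and Le Cam's inequality. ∎

## S2 The Unrestricted Model

### S2.1 Proof of Theorem 4.1

**Pairwise probabilities control the ranking.** Write $p_{ii'}=g(\theta_i-\theta_{i'})$. The probability that $i$ is first in a set $I$ is
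$$f=\Big\{1+\sum_{i'\in I\setminus\{i\}}(1/p_{ii'}-1)\Big\}^{-1}.$$
For arbitrary arguments in $(0,1]$ we have $f\le p_{ii'}$, and so $\partial f/\partial p_{ii'}=f^2/p_{ii'}^2\le1$. If all pairwise probabilities of $\theta$ and $\theta'$ agree within $\eta$, their choice distributions on any set thus agree within $m^2\eta$ in $\ell_1$. Coupling the $m$ successive choices gives
$$\|F(\theta)-F(\theta')\|_1\le m^3\eta.\tag{S.5}$$

**Isolating one component.** Let $\tau=c_2\varepsilon/(k+m^3)$, with $c_2$ a small absolute constant. Fix $j$ with $w_j\ge\tau$. The following construction is used only in the analysis.

Start with $J=[k]$ and $H=\emptyset$. At stage $s$, maximize $|p_l(e)-p_j(e)|$ over $l\in J$ and pairs $e$ disjoint from $H$. Stop if there is no such pair or the maximum is at most $\tau$. Otherwise, for a maximizer $(l,e)$, set
$$e_s=e,\qquad\alpha_s=p_l(e),\qquad\Delta_s=p_j(e)-p_l(e),$$
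remove $l$ from $J$, and add the two items of $e$ to $H$. There are at most $k-1$ stages, and $j$ is never removed.

Put $\varphi=\prod_s(X_{e_s}-\alpha_s)$ and $\Delta=\prod_s\Delta_s$. The pairs $e_s$ are disjoint, so
$$\kappa_l:=\frac{E_l\varphi}{\Delta}=\prod_s\Big\{1+\frac{p_l(e_s)-p_j(e_s)}{\Delta_s}\Big\}.$$
We have $\kappa_j=1$, and $\kappa_l=0$ for every removed $l$. For $l$ in the final set $J$, each factor lies in $[0,2]$ by maximality, so $\kappa_l\ge0$. Hence $|E\varphi|\ge w_j|\Delta|\ge\tau^k$.

For a pair $e$ disjoint from $H$, independence gives
$$\frac{E(\varphi X_e)}{E\varphi}=\frac{\sum_{l\in J}w_l\kappa_lp_l(e)}{\sum_{l\in J}w_l\kappa_l}.$$
This is a convex combination of numbers within $\tau$ of $p_j(e)$.

The algorithm enumerates the pairs $e_s$, and enumerates the $\alpha_s$ on a grid of mesh $\tau^{k+1}/k$ in $[0,1]$. For the right choice, rounding changes $\varphi$ by at most $\tau^{k+1}$. Since $|\varphi|\le1$, a sample of size $O\{\tau^{-2k-2}\log(km/\tau)\}$ estimates all the numerators and denominators to a further error $\tau^{k+1}$. This holds for all such $j$ at once, with probability at least $1-\tau$. The empirical ratios $\hat p(e)$ then satisfy
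$$|\hat p(e)-p_j(e)|\le9\tau\quad\text{for all pairs }e\text{ disjoint from }H.$$

**Restoring the items of $H$.** Order the items by $\theta_j$, breaking ties arbitrarily. Form $H^+$ by adding to $H$, for each $h\in H$, the nearest item outside $H$ on either side of $h$, when it exists. Then $|H^+|\le6k$.

The algorithm enumerates $H^+$, and guesses $p_j(e)$ to accuracy $\tau$ for the pairs inside $H^+$. It then seeks $\theta$ whose pairwise probabilities are within $\tau$ of these guesses, and within $10\tau$ of $\hat p(e)$ for pairs disjoint from $H$. These are bounds on the differences $\theta_i-\theta_{i'}$, so the system is solved by a shortest path computation. For the right guesses $\theta_j$ is feasible. Any solution then agrees with $\theta_j$ within $19\tau$ on all the constrained pairs.

Every other pair consists of some $h\in H$ and some $i\notin H^+$. Suppose that $i$ lies above $h$; the opposite case is symmetric. Let $i'$ be the nearest item outside $H$ above $h$. Both $(i,i')$ and $(i',h)$ are constrained, and their true probabilities $x,x'$ are at least $1/2$. The probability of $(i,h)$ is
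$$\frac{xx'}{xx'+(1-x)(1-x')},$$
whose partial derivatives are at most $4$ on $[1/4,1]^2$. All pairwise probabilities therefore agree within $152\tau$. By (S.5), $\|F(\theta)-F(\theta_j)\|_1\le152m^3\tau$.

**Assembling the mixture.** The enumeration yields a list of $(km/\varepsilon)^{O(k^2)}$ vectors, to which we add $\theta=0$. Form all $k$-tuples from the list, with weights on a grid of mesh at most $\tau$. Components with $w_j<\tau$ and the rounding of the weights contribute at most $4k\tau$. So one of these $(km/\varepsilon)^{O(k^3)}$ mixtures is within $152m^3\tau+4k\tau$ of $P$. Lemma S.4, applied to a second sample, completes the proof. ∎

### S2.2 Proof of Theorem 4.2

We prove the following claim by induction on $N$. *Suppose that $N\le m$, that $\sum_{j=1}^Nc_jF(\theta_j)=0$, and that $F(\theta_1)\ne F(\theta_j)$ for all $j\ge2$. Then $c_1=0$.* The case $N=1$ is clear.

Let $N\ge2$, and normalize $u_j=e^{\theta_j}$ to have sum one. Let $L_i$ be the set of $j\ge2$ for which $u_j$ is proportional to $u_1$ on $[m]\setminus\{i\}$. If $j\in L_i$, the constant of proportionality is not one, because $u_j\ne u_1$. Thus $u_j$ differs from $u_1$ in every coordinate.

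We first find an item $i$ and an index $l\ge2$ such that
$$u_{li}\ne u_{1i}\quad\text{and}\quad L_i\subseteq\{l\}.$$
If $m=2$, take $i=1$ and $l=2$. If $m\ge3$, the sets $L_i$ are disjoint, since membership in two of them forces $u_j=u_1$. As $N-1<m$, at least one of them is empty. If all are empty, take $l=2$ and any $i$ with $u_{2i}\ne u_{1i}$. Otherwise take $l$ from a nonempty set, and take $i$ with $L_i=\emptyset$.

Let $F_j'$ be the Plackett–Luce law of component $j$ on $[m]\setminus\{i\}$. Deleting item $i$ from the ranking gives $\sum_jc_jF_j'=0$. Restricting to rankings that begin with $i$ gives $\sum_jc_ju_{ji}F_j'=0$, by Proposition 2.1(ii). Therefore
$$\sum_{j\ne l}c_j(u_{ji}-u_{li})F_j'=0.$$
This relation has $N-1$ terms on $m-1$ items. Since $L_i\subseteq\{l\}$, the law $F_1'$ differs from all the others in it. By induction $c_1(u_{1i}-u_{li})=0$, and so $c_1=0$.

The claim gives linear independence. Identifiability follows because two $k$-component mixtures involve at most $2k$ distinct distributions. ∎

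## S3 Proofs of Technical Results

### S3.1 Proof of Proposition 2.1

The law $F(\theta)$ is obtained by sorting independent exponential variables with rates $u_i$ in increasing order. This gives (i), and (ii) is immediate from the definition of $F$.

For (iii), the ranking of $i_0,\dots,i_{k-1}$ has the same law unconditionally as it has given that $i_k$ precedes all of these items, by (i) and (ii). It is therefore independent of that event. Now use induction on $k$. ∎

### S3.2 Proof of Lemma S.1

Let $f_\theta(x)=\prod_ie^{\theta_i}\exp(-e^{\theta_i}x_i)$ on $(0,\infty)^m$. For complex $z$ with $\|z\|\le1$,
$$\int|f_{\theta+z}|=\prod_i\frac1{\cos(\operatorname{Im}z_i)}\le\exp(\|z\|^2)\le3.$$
The coordinates of $F$ are the integrals of $f_\theta$ over disjoint regions. So $F$ extends holomorphically, with $\|F(\theta+z)\|_1\le3$. Apply Cauchy's formula to $\zeta\mapsto F(\theta+\sum_l\zeta_lv_l)$ on the polydisc $|\zeta_l|\le1/s$. ∎

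### S3.3 A Splitting Lemma

**Lemma S.5.** *Let $\mathcal T\subseteq\mathbb R^d$ have dimension at most $r$, and let $d,t\le m$. Let $\ell_i$ be the $i$th diagonal entry of the projection onto $\mathcal T$, and put $H=\{i:\ell_i>1/(16rt^2)\}$. Then $|H|\le16r^2t^2$. For every $I\subseteq[d]\setminus H$, some member of $\mathcal L_t$ divides $I$ into sets $I_1,\dots,I_t$ such that*
$$\|v_{I_a}\|^2\ge\frac{\|v_I\|^2}{2t}-\frac{\|v\|^2}{4t}\qquad(v\in\mathcal T,\ a\in[t]).$$

*Proof.* The bound on $|H|$ follows from $\sum_i\ell_i\le r$. Let $x_i$ be the rows of a matrix whose columns form an orthonormal basis of $\mathcal T$, so that $\|x_i\|^2=\ell_i$. For a random labelling, let $\pi_a\ge1/(2t)$ be the probability of label $a$, and put
$$W_a=\sum_{i\in I}(1\{i\in I_a\}-\pi_a)x_ix_i^\top.$$
Pairwise independence gives $\sum_aE\|W_a\|_F^2\le\sum_{i\in I}\ell_i^2\le1/(16t^2)$. Hence some labelling has $\|W_a\|\le1/(4t)$ for all $a$. ∎

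### S3.4 Proof of Lemma S.2

**Choice of the design.** Use Lemma S.5 with $\mathcal T=\operatorname{span}(\mathbf 1,\mathcal T_0)$, $r=k+1$ and $t=k$, and take its set $H$ as the anchors. At least $m/2$ items have $\ell_i\le2(k+1)/m$. For $m\ge m_0$, we can choose all the partners among these items and outside $H$. Each partner $i$ then satisfies
$$|v_i|\le\sqrt{2(k+1)/m}\,\|v\|\qquad(v\in\mathcal T),\tag{S.6}$$
and the partners together carry at most a quarter of $\|v\|^2$.

Let $I$ be the remaining items, and let the blocks be the sets given by Lemma S.5. Then
$$\|v\|^2\le8k(\|v_H\|^2+\|v_{B_a}\|^2)\qquad(v\in\mathcal T).\tag{S.7}$$
Taking $v=\mathbf 1$ gives $|B_a|\ge m/(16k)$ for $m\ge m_0$, so this is a design.

For $v\in\mathcal T_0$, apply (S.7) to $v-\bar v_a\mathbf 1$. Its squared norm is $\|v\|^2+m\bar v_a^2$. Since $m\ge16k|H|$, we obtain
$$\|v\|^2\le16k(\|v_H\|^2+\|v_{B_a}-\bar v_a\|^2).\tag{S.8}$$

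**Each view determines the parameter.** Let $J$ be the average of $Dy^{(a)}$ along any segment in $K$, and let $v\in\mathcal T_0$. For an edge $e$, the entry $(Jv)_e$ is $(A_av)_e$ times an average of $g'$ over points of $[-b,b]$. By (2.1), the edge part of $Jv$ has norm at least $c\|v_{B_a}-\bar v_a\|$.

The mean of the record of an anchor $h$ has derivative at most $-c$ in $\theta_h$, throughout $K$. Its derivatives in the utilities of the partners are at most one in absolute value. By (S.6), the corresponding entry of $Jv$ has absolute value at least $c|v_h|-C\|v\|/\sqrt m$. Together with (S.8), these bounds give, for $m\ge m_0$,
$$\|Jv\|\ge c\|v\|\qquad(v\in\mathcal T_0).\tag{S.9}$$

The derivatives of $y^{(a)}$ of orders $1,\dots,k+1$ are bounded by $C$ on $K$. Indeed, the edge part of the $s$th derivative is the entrywise product of $g^{(s)}(A_a\theta)$ with $A_av_1,\dots,A_av_s$, and there are at most $C$ records.

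Let $J_s(z)$ be the average of $Dy^{(a_s)}$ along the segment from $z_s$ to $z$, restricted to $\mathcal T_0$. Put $R_s=(J_s^\top J_s)^{-1}J_s^\top$. By (S.9) and the rule for differentiating an inverse, $|R_s|_k\le C$. Moreover,
$$z-z_s=R_s(z)\{y^{(a_s)}(z)-y^{(a_s)}(z_s)\}\qquad(z\in K).$$

**The expansion.** Put $G_0=G$, and define maps $G_s$ with $s$-linear values by
$$G_s(z)[x_1,\dots,x_s]=\int_0^1DG_{s-1}\big(z_s+\lambda(z-z_s)\big)[R_s(z)x_s]\,[x_1,\dots,x_{s-1}]\,d\lambda.$$
The product rule gives $|G_s|_{k-1-s}\le C|G_{s-1}|_{k-s}$. The fundamental theorem of calculus gives
$$G_{s-1}(z)[\,\cdot\,]=G_{s-1}(z_s)[\,\cdot\,]+G_s(z)\big[\,\cdot\,,\ y^{(a_s)}(z)-y^{(a_s)}(z_s)\big].$$
Substitute this identity for $s=1,\dots,N-1$, and set $T_s=G_s(z_{s+1})$. We obtain the required formula, except that its last term has $G_{N-1}(z)$ in place of $T_{N-1}$. These agree at $z=z_N$. At each of $z_1,\dots,z_{N-1}$, one argument of that term is zero. ∎

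### S3.5 Proof of Lemma S.3

The record coordinates lie in the range of $U_a$, and there are at most $7k$ matchings. So it suffices to treat one matching $M$. Its comparisons are independent within each component. Write $p_j$ for their mean vector.

Apply Lemma S.5 to $\operatorname{span}(p_1,\dots,p_k)$, with $r=k$, $t=2$ and $I$ the complement of its set $H$. Set aside the edges of $H$. Every $v$ in the span then satisfies
$$\|v_{I_l}\|^2\le8\|v_{M\setminus I_l}\|^2\qquad(l=1,2).\tag{S.10}$$

Fix $l$, and condition on the component labels of the first sample. Let $\hat w_j$ be their frequencies. Let $Y_1$ and $Y_2$ be the data matrices with rows $I_l$ and $M\setminus I_l$ and with $n$ columns. Let $Z_1$ and $Z_2$ be their centred versions. All entries of $Z_1$ and $Z_2$ are independent and bounded by one.

Let the columns of $R$ be the normalized indicator vectors of the labels that occur.. For $i=1,2$, put $\hat M_i=Y_iR/\sqrt n$ and $M_i=E\hat M_i$. The columns of $M_i$ are restrictions of the vectors $\sqrt{\hat w_j}\,p_j$. The matrix of Step 1 is
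$$\hat\Sigma=n^{-1}Y_1Y_2^\top=\hat M_1\hat M_2^\top+n^{-1}Z_1(I-RR^\top)Z_2^\top.$$

With probability at least $1-C/n$, the following three bounds hold.

- Hoeffding's inequality for each entry gives $\|\hat M_i-M_i\|\lesssim\delta$.
- Hoeffding's inequality and $1/4$-nets of the unit spheres give $\|Z_2\|\le C\sqrt n$.
- Conditionally on $Z_2$, the same argument with nets of size at most $9^m$ gives $\|Z_1(I-RR^\top)Z_2^\top\|\le C\|Z_2\|\sqrt{m+\log n}$.

Thus $\hat\Sigma$ is within $\lesssim\delta$ of the matrix $\hat M_1\hat M_2^\top$, which has rank at most $k$. Let $\Pi$ project onto the orthogonal complement of the singular vectors kept in Step 1. Then $\|\Pi\hat\Sigma\|\lesssim\delta$, and so $\|\Pi\hat M_1\hat M_2^\top\|\lesssim\delta$.

By (S.10), $M_1=WM_2$ for some $W$ with $\|W\|\le3$. Hence $\|\hat M_1-W\hat M_2\|\lesssim\delta$. With $x=\|\Pi\hat M_1\|$, we get
$$x^2=\|\Pi\hat M_1\hat M_1^\top\Pi\|\lesssim\delta+x\delta.$$
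As $\delta\le1$, this gives $x^2\lesssim\delta$. It follows that $\hat w_j\|\Pi(p_j)_{I_l}\|^2\lesssim\delta$ for every $j$.

If $w_j\ge16\log n/n$, then $\hat w_j\ge w_j/2$ with probability at least $1-n^{-2}$. For smaller weights, $w_j\|p_j\|^2\le16m\log n/n\lesssim\delta$ directly. Summing over $l$, $j$ and the matchings completes the proof. ∎

### S3.6 Proof of Lemma S.4

Let $\mathcal A$ consist of the sets of rankings $\{P_l>P_{l'}\}$. Membership in these sets is computable from (1.1). Estimate $P(A)$ by its frequency in the fresh sample, and estimate $P_l(A)$ by its frequency among $n$ rankings simulated from $P_l$. Select the $l$ for which the largest discrepancy between the two estimates, over $A\in\mathcal A$, is smallest.

Let $\eta$ be the largest error of all these frequencies. Hoeffding's inequality gives $E\eta=O(\sqrt{\log(2N)/n})$. Let $l^*$ index a best candidate. The selected $l$ satisfies
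$$\max_{A\in\mathcal A}|P_l(A)-P(A)|\le\max_{A\in\mathcal A}|P_{l^*}(A)-P(A)|+4\eta.$$
Since $\|P_l-P_{l^*}\|_1=2\max_{A\in\mathcal A}|P_l(A)-P_{l^*}(A)|$, the triangle inequality yields $\|P_l-P\|_1\le3\|P_{l^*}-P\|_1+8\eta$. ∎
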